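\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\im}{\mathrm{i}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\curl}{\nabla\times}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Polarizability Tensor Expansion for Multiple Conducting Permeable Objects}\\[1ex]
Claude. Autonomous unpublished manuscript
\end{center}

\section*{Abstract}

Ledger, Lionheart and Amad showed that, in the eddy current model, the magnetic field perturbation due to several small conducting permeable objects is a sum of dipole fields, each determined by a complex symmetric rank 2 polarizability tensor. They obtained a similar expansion for one inhomogeneous object. We prove both results by a single short argument. Reciprocity gives an exact formula for the remainder, and one energy estimate bounds all of its terms. The tensor appears directly in its symmetric rank 2 form. For objects of size at most $\alpha$ at mutual distance $d$, the remainder is $O(\alpha^4+\alpha^6d^{-3})$ and involves only one derivative of the background field. An example shows that the dependence on $d$ is sharp.

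\vspace{0.1in}
\noindent{\em MSC: 35R30, 35B30, 35Q61}

\vspace{0.1in}
\noindent{\bf Keywords:} Polarizability Tensors; Asymptotic Expansion; Eddy Currents; Reciprocity; Metal Detection

\section{Introduction}

A metal detector infers the position and nature of hidden objects from the change they make to a low frequency magnetic field. In security screening and landmine clearance several objects are usually present together, and one object may contain several metals. The magnetic polarizability tensor (MPT) summarises each object by six complex numbers per frequency. Its use is justified by an asymptotic expansion in the size of the objects.

For one homogeneous object, the expansion is due to Ammari, Chen, Chen, Garnier and Volkov~\cite{ACCGV}, whose formula contains a rank 4 tensor. Ledger and Lionheart~\cite{LL15} reduced this to the symmetric rank 2 MPT. Ledger, Lionheart and Amad~\cite{LLA} then treated multiple objects (their Theorem 3.1) and inhomogeneous objects (their Theorem 3.3). For each case they approximate the field inside the objects using two families of transmission problems, and insert the approximation into a representation formula derived from surface integrals. Moment identities remove the unwanted terms. Two further arguments from~\cite{LL15} lower the rank of the tensor and prove its symmetry. The method of~\cite{ACCGV} also underlies the later expansions in~\cite{LL18,LL22}, and we know of no shorter proof of the results of~\cite{LLA} with their remainder estimates.

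Our approach is based on reciprocity, which is a standard tool in eddy current testing~\cite{AM} and was used for small volume expansions in the conductivity equation by Capdeboscq and Vogelius~\cite{CV}. The MPT is written as a symmetric bilinear form in~\cite{LL20}. Williams, Jayalath, Fookes and Pandey~\cite{WJFP} have recently used reciprocity integrals to compute a symmetric transition matrix for an object in a conducting host, with the MPT as a limiting case. From~\cite[Lemmas 3.1 and 3.2]{ACCGV} we borrow the basic energy inequality and the idea of correcting a field by a gradient before applying it.

The contributions of this paper are as follows. Firstly, we pair the true field with the solution for each isolated object and obtain an exact expression for the remainder. Its three kinds of terms are all bounded by the same lemma. We need no approximation of the interior field, second family of transmission problems, surface integrals or rank 4 tensor, and the symmetry of the MPT is a special case of the same pairing. Secondly, the argument covers multiple and inhomogeneous objects together, with arbitrary shape and topology. Thirdly, it shows how the remainder depends on the separation. The fixed separation used in the proof in~\cite{LLA} can be relaxed to a separation of order $\alpha^{2/3}$, and in general no further. No result of~\cite{ACCGV,LL15,LLA} is assumed in the proof.

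Section~\ref{sect:back} recalls the model and the MPT. Section~\ref{sect:main} states the main results and Section~\ref{sect:proof} contains their proof. Section~\ref{sect:ex}, which the proof does not use, gives two examples that explain the hypotheses.

\section{The Eddy Current Model and the Polarizability Tensor}\label{sect:back}

An object is a set $\alpha B+z$, where $B$ is a nonempty bounded open set, $\alpha>0$ is its size and $z$ is its position. Outside the objects the conductivity $\sigma$ is zero and the permeability $\mu$ is $\mu_0$. We put $\mu_r=\mu/\mu_0$. A compactly supported, divergence free current $J_0$ of angular frequency $\omega$, placed away from the objects, produces fields satisfying
\begin{equation}\label{eqn:eddy}
\curl H_\alpha=\sigma E_\alpha+J_0,\qquad \curl E_\alpha=\im\omega\mu H_\alpha\qquad\text{in }\R^3 .
\end{equation}
The fields in the absence of objects are $E_0$ and $H_0$. Outside $\supp J_0$, the field $H_0$ is curl free and divergence free, and hence harmonic. The equations hold in the sense of distributions, with $E_\alpha$ and $E_0$ in
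\[
X:=\{v:\ (1+|x|^2)^{-1/2}v\in L^2(\R^3)^3,\ \curl v\in L^2(\R^3)^3\}.
\]
Cutting off and mollifying shows that $C_c^\infty(\R^3)^3$ is dense in $X$.

Describe an object in the variable $\xi=(x-z)/\alpha$, and let $\nu=\omega\mu_0\sigma\alpha^2$. For $k=1,2,3$, let $\theta_k\in X$ solve
\begin{equation}\label{eqn:theta}
\curl\mu_r^{-1}\curl(\theta_k+e_k\times\xi)=\im\nu\,(\theta_k+e_k\times\xi)\qquad\text{in }\R^3,
\end{equation}
where $\mu_r=1$ and $\nu=0$ outside $B$. For piecewise constant materials, (\ref{eqn:theta}) is the distributional form of the transmission problem in~\cite{LLA}, with interface conditions $[n\times\theta_k]=0$ and $[n\times\mu^{-1}\curl\theta_k]=-2[\mu^{-1}]\,n\times e_k$. The MPT is $\M=\mathcal N-\mathcal C$, where
\begin{equation}\label{eqn:mpt}
\begin{aligned}
\mathcal C_{jk}&=-\frac{\im\alpha^3}{4}\,e_j\cdot\int_B\nu\,\xi\times(\theta_k+e_k\times\xi)\,\dif\xi,\\
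\mathcal N_{jk}&=\alpha^3\int_B(1-\mu_r^{-1})\,e_j\cdot\Big(e_k+\frac12\curl\theta_k\Big)\dif\xi .
\end{aligned}
\end{equation}
As in~\cite{LLA}, we take the solutions of (\ref{eqn:eddy}) and (\ref{eqn:theta}) as given; see~\cite{Hip} and~\cite[Section 2]{ACCGV} for existence. They are usually made unique by a divergence condition outside the objects. Our argument applies to any solutions and does not use this condition.

Throughout, $G(x,y)=1/(4\pi|x-y|)$, and $D^2G$ is its Hessian, which is the same in $x$ as in $y$. Dot products involve no complex conjugation.

\section{Main Results}\label{sect:main}

Consider $N$ objects $\Omega_n=\alpha_nB_n+z_n$ with union $\Omega$, and let $\alpha=\max_n\alpha_n$. The materials may vary measurably within each object, subject to
\[
0<\mu_{\min}\le\mu\le\mu_{\max},\qquad 0\le\omega\mu_0\sigma\alpha_n^2\le\nu_{\max}\qquad\text{in }\Omega_n .
\]
Let $\M_n$ be the tensor (\ref{eqn:mpt}) of the $n$th object on its own.

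The currents induced in a ring depend on the flux through its hole, so it is natural to measure $H_0$ on a set without such holes. Choose a bounded simply connected Lipschitz domain $V_n\supset B_n$ with $0\in\overline{V_n}$. We call $U_n=\alpha_nV_n+z_n$ the \emph{envelope} of $\Omega_n$. A ball is always an admissible $V_n$, and we take $V_n=B_n$ whenever $B_n$ is admissible. Put
\[
U=\bigcup_nU_n,\qquad d=\min_{m\ne n}\dist(U_m,U_n),
\]
with $d=\infty$ if $N=1$.

\begin{theorem}\label{thm:main}
Suppose that $d>0$ and that $J_0$ is supported outside $\overline U$. Then each $\M_n$ is complex symmetric, and
\begin{equation}\label{eqn:exp}
(H_\alpha-H_0)(x)=\sum_{n=1}^ND^2G(x,z_n)\,\M_n\,H_0(z_n)+R(x),
\end{equation}
where, for $\dist(x,U)\ge\rho>0$,
\begin{equation}\label{eqn:rem}
|R(x)|\le C\Big(\alpha^4+\frac{\alpha^6}{d^3}\Big)\|H_0\|_{W^{1,\infty}(U)} .
\end{equation}
The constant depends only on $N$, the sets $V_n$, $\rho$, $\mu_{\min}/\mu_0$, $\mu_{\max}/\mu_0$ and $\nu_{\max}$.
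\end{theorem}

\begin{proof}
The symmetry is proved in Lemma~\ref{lem:recip} and the estimate in Proposition~\ref{prop:rem}.
\end{proof}

The two theorems of~\cite{LLA} are special cases. In the following corollaries $J_0$ is fixed, and the positions $z_n$ lie in a fixed compact set $Z$ disjoint from $\supp J_0$.

\subsection{Multiple Well Separated Objects}

\begin{corollary}[{\cite[Theorem 3.1]{LLA}}]\label{cor:mult}
Suppose that the distances between the objects are bounded below by a positive constant or, more generally, by $c_0\alpha^{2/3}$ for a fixed $c_0>0$. Then, for all sufficiently small $\alpha$, the expansion (\ref{eqn:exp}) holds with
\begin{equation}\label{eqn:rem2}
|R(x)|\le C\alpha^4\|H_0\|_{W^{1,\infty}(\Omega)}\le C\alpha^4\|H_0\|_{W^{2,\infty}(\Omega)},
\end{equation}
uniformly for $\dist(x,\Omega)\ge\rho$. If every $B_n$ is a simply connected Lipschitz domain containing the origin, then $C$ is also independent of $J_0$ and $Z$.
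\end{corollary}

\begin{proof}
In the last case $U=\Omega$, and (\ref{eqn:rem2}) is immediate from (\ref{eqn:rem}). In general, $U_n$ lies within distance $O(\alpha)$ of $\Omega_n$ and of $z_n$. For small $\alpha$ we therefore have $d\ge c_0\alpha^{2/3}/2$, $\dist(x,U)\ge\rho/2$ and $\overline U\cap\supp J_0=\emptyset$. Apply Theorem~\ref{thm:main}, and replace $U$ by $\Omega$ using Lemma~\ref{lem:env}.
\end{proof}

\begin{remark}
Theorem 3.1 of~\cite{LLA} is stated for separation at least $\alpha$. Its proof requires the separation to exceed a fixed constant (see Corollary 4.3 and Theorem 4.8 there), as happens when the positions are held fixed and $\alpha\to0$. Corollary~\ref{cor:mult} contains that result. If the separation is instead allowed to be a fixed multiple of $\alpha$, the $O(\alpha^4)$ estimate is false in general, by Proposition~\ref{prop:spheres}.
\end{remark}

\subsection{Inhomogeneous and Closely Spaced Objects}

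\begin{corollary}[{\cite[Theorem 3.3 and Corollary 3.5]{LLA}}]\label{cor:inhom}
Let $\Omega=\alpha B+z$, where $B$ consists of finitely many homogeneous parts, which may or may not touch. Then the tensor $\M$ in (\ref{eqn:mpt}) is complex symmetric and
\[
(H_\alpha-H_0)(x)=D^2G(x,z)\,\M\,H_0(z)+R(x),
\]
with $R$ as in Corollary~\ref{cor:mult}.
\end{corollary}

\begin{proof}
Neither Theorem~\ref{thm:main} nor Corollary~\ref{cor:mult} requires an object to be homogeneous or connected, so we take $N=1$. Splitting the integrals in (\ref{eqn:mpt}) over the parts gives the coefficients in the form stated in~\cite{LLA}.
\end{proof}

\begin{remark}
For objects that are not simply connected, the constant in (\ref{eqn:rem}) is still independent of $J_0$. The one in (\ref{eqn:rem2}) cannot be in general, by Proposition~\ref{prop:ring}.
\end{remark}

\section{Results for the Proof of Theorem~\ref{thm:main}}\label{sect:proof}

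\subsection{Elimination of the Current Source}

Let $\kappa=\omega\mu_0\sigma$, so that $0\le\kappa\le\nu_{\max}\alpha_n^{-2}$ in $\Omega_n$. We use the symmetric bilinear forms
\[
\langle a,b\rangle=\int_{\R^3}\curl a\cdot\curl b,\qquad
q_n(a,b)=\int_{\Omega_n}\big((1-\mu_r^{-1})\,\curl a\cdot\curl b+\im\kappa\,a\cdot b\big),
\]
and the seminorms
\[
\|a\|_n=\Big(\int_{\Omega_n}|\curl a|^2+\kappa|a|^2\Big)^{1/2},\qquad [a]_n=\|\curl a\|_{L^\infty(U_n)} .
\]
The Cauchy--Schwarz inequality gives $|q_n(a,b)|\le C\|a\|_n\|b\|_n$.

Put $A=E_\alpha/(\im\omega\mu_0)$, $A_0=E_0/(\im\omega\mu_0)$ and $u=A-A_0$. Then $\curl A_0=H_0$, and $\curl u=H_\alpha-H_0$ outside the objects. By (\ref{eqn:eddy}),
\[
\curl\mu_r^{-1}\curl A=\im\kappa A+J_0,\qquad \curl\curl A_0=J_0 .
\]
Subtracting, and using the density of test functions, we obtain
\begin{equation}\label{eqn:weak}
\langle u,v\rangle=\sum_{n=1}^Nq_n(A,v)\qquad\text{for all }v\in X .
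\end{equation}

Next consider the $n$th object alone in a uniform field $c\in\mathbb C^3$. With $\theta_k^n$ the solutions of (\ref{eqn:theta}) for this object, define
\[
\ell^n_c(y)=\frac12\,c\times(y-z_n),\qquad
w^n_c(y)=\frac{\alpha_n}{2}\sum_{k=1}^3c_k\,\theta^n_k\Big(\frac{y-z_n}{\alpha_n}\Big),\qquad
W^n_c=\ell^n_c+w^n_c .
\]
We have $\curl\ell^n_c=c$, so rescaling (\ref{eqn:theta}) gives in the same way
\begin{equation}\label{eqn:weakn}
\langle w^n_c,v\rangle=q_n(W^n_c,v)\qquad\text{for all }v\in X .
\end{equation}
This is (\ref{eqn:weak}) for a single object, with $(\ell^n_c,w^n_c,W^n_c)$ in place of $(A_0,u,A)$. Whatever we deduce from (\ref{eqn:weak}) therefore applies to these fields too. Finally,
\begin{equation}\label{eqn:Mq}
q_n(W^n_c,\ell^n_b)=b\cdot\M_nc .
\end{equation}
To see this, take $b=e_j$ and $c=e_k$ and substitute $y=\alpha_n\xi+z_n$. The first term of $q_n$ becomes $\mathcal N_{jk}$. The second becomes $-\mathcal C_{jk}$, because $a\cdot(e_j\times\xi)=e_j\cdot(\xi\times a)$.

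\subsection{Energy Estimate}

We use the classical Friedrichs inequality in the following form. If $V$ is a bounded simply connected Lipschitz domain and $a,\curl a\in L^2(V)^3$, then there is $\phi\in H^1(V)$ with
\begin{equation}\label{eqn:fried}
\|a-\nabla\phi\|_{L^2(V)}\le C_V\|\curl a\|_{L^2(V)} .
\end{equation}
Here $\nabla\phi$ is the orthogonal projection of $a$ onto gradients, so $a-\nabla\phi$ has zero divergence and zero normal trace; see~\cite[Corollary 3.16]{ABDG}.

\begin{lemma}\label{lem:energy}
For every $a\in L^2(U_n)^3$ with bounded curl,
\[
|q_n(A,a)|\le C\alpha^3\,[a]_n\max_m[A_0]_m,\qquad |q_n(W^n_c,a)|\le C\alpha^3\,[a]_n\,|c| .
\]
\end{lemma}

\begin{proof}
The second estimate is a special case of the first. Rescaled to $U_n$, the inequality (\ref{eqn:fried}) has constant $C\alpha_n$. Since $\kappa\alpha_n^2\le\nu_{\max}$ and $|U_n|\le C\alpha^3$, it provides $\phi$ with
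\begin{equation}\label{eqn:gauge}
\|a-\nabla\phi\|_n\le C\alpha^{3/2}[a]_n .
\end{equation}
Extend $\phi$ to a compactly supported function in $H^1(\R^3)$ that vanishes on the other envelopes. No bound on the extension is needed. Taking $v=\nabla\phi$ in (\ref{eqn:weak}) gives $q_n(A,\nabla\phi)=0$. Hence
\[
|q_n(A,a)|=|q_n(A,a-\nabla\phi)|\le C\alpha^{3/2}[a]_n\|A\|_n ,
\]
and it remains to show that $\|A\|_n\le C\alpha^{3/2}\max_m[A_0]_m$.

Taking $v=\bar u$ in (\ref{eqn:weak}) gives
\[
\int_{\R^3}\mu_r^{-1}|\curl u|^2-\im\int_\Omega\kappa|u|^2=\sum_mq_m(A_0,\bar u).
\]
The real and imaginary parts, with the Cauchy--Schwarz inequality, yield
\begin{equation}\label{eqn:energy}
\|\curl u\|^2_{L^2(\R^3)}+\sum_m\|u\|_m^2\le C\sum_m\|A_0\|_m^2 .
\end{equation}
Replacing $(A_0,u)$ by $(A_0-\nabla\psi,u+\nabla\psi)$, with $\psi\in H^1(\R^3)$, changes neither $A$ nor (\ref{eqn:weak}). By (\ref{eqn:gauge}), applied to $A_0$ on each envelope, we may therefore assume that $\|A_0\|_m\le C\alpha^{3/2}[A_0]_m$ for every $m$. The required bound now follows from (\ref{eqn:energy}) and $\|A\|_n\le\|A_0\|_n+\|u\|_n$.
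\end{proof}

\subsection{Integral Representation Formulae}

The first formula is the Biot--Savart law. For $p\in\R^3$, let $g_{x,p}(y)=\nabla_y\times(G(x,y)p)$ be the vector potential of a dipole at $x$. Its curl is $D^2G(x,y)p$ for $y\ne x$.

\begin{lemma}\label{lem:bs}
For $x\notin\overline\Omega$ and $x\notin\overline{\Omega_n}$, respectively,
\[
p\cdot\curl u(x)=\sum_nq_n(A,g_{x,p}),\qquad p\cdot\curl w^n_c(x)=q_n(W^n_c,g_{x,p}).
\]
\end{lemma}

\begin{proof}
Again it suffices to prove the first identity. The map $j:v\mapsto\sum_nq_n(A,v)$ is a distribution supported in $\overline\Omega$. The field $h=\curl u$ is divergence free, and $\curl h=j$ by (\ref{eqn:weak}). Thus $-\Delta h=\curl j$. The difference $h-G*(\curl j)$ is harmonic in $\R^3$ and square integrable outside a ball, so it vanishes. Therefore $p\cdot h(x)=(\curl j)(G(x,\cdot)p)=j(g_{x,p})$.
\end{proof}

The second formula is reciprocity between the true field and the field of one isolated object. It expresses the dipole moment induced in that object exactly.

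\begin{lemma}\label{lem:recip}
The tensor $\M_n$ is symmetric and, with $f_n=H_0(z_n)$,
\begin{equation}\label{eqn:recip}
q_n(A,\ell^n_c)=c\cdot\M_nf_n+q_n(W^n_c,A_0-\ell^n_{f_n})+\sum_{m\ne n}q_m(A,w^n_c).
\end{equation}
\end{lemma}

\begin{proof}
Take $v=w^n_c$ in (\ref{eqn:weak}) and $v=u$ in (\ref{eqn:weakn}). The left sides agree, so
\[
q_n(A,W^n_c-\ell^n_c)+\sum_{m\ne n}q_m(A,w^n_c)=q_n(W^n_c,A-A_0).
\]
Cancelling $q_n(A,W^n_c)$ leaves
\begin{equation}\label{eqn:recip0}
q_n(A,\ell^n_c)=q_n(W^n_c,A_0)+\sum_{m\ne n}q_m(A,w^n_c).
\end{equation}
For the $n$th object alone, with $A_0=\ell^n_b$ and $A=W^n_b$, this reads $c\cdot\M_nb=b\cdot\M_nc$ by (\ref{eqn:Mq}). So $\M_n$ is symmetric. Now (\ref{eqn:recip}) follows from (\ref{eqn:recip0}), since $q_n(W^n_c,\ell^n_{f_n})=c\cdot\M_nf_n$.
\end{proof}

\subsection{Asymptotic Formula}

\begin{proposition}\label{prop:rem}
Let $\dist(x,U)\ge\rho$, let $p$ be a real unit vector, and put $c_n=D^2G(x,z_n)p$. The remainder in (\ref{eqn:exp}) satisfies
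\begin{equation}\label{eqn:exact}
p\cdot R(x)=\sum_{n=1}^N\Big(q_n(A,g_{x,p}-\ell^n_{c_n})+q_n(W^n_{c_n},A_0-\ell^n_{f_n})+\sum_{m\ne n}q_m(A,w^n_{c_n})\Big),
\end{equation}
and (\ref{eqn:rem}) holds.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:bs},
\[
p\cdot(H_\alpha-H_0)(x)=\sum_n\big(q_n(A,\ell^n_{c_n})+q_n(A,g_{x,p}-\ell^n_{c_n})\big).
\]
Inserting (\ref{eqn:recip}) gives (\ref{eqn:exact}), because $c_n\cdot\M_nf_n=p\cdot D^2G(x,z_n)\M_nH_0(z_n)$.

Write $\eta=\|H_0\|_{W^{1,\infty}(U)}$, and note that $|c_n|\le C$ and $[A_0]_m\le\eta$. The curls of $g_{x,p}-\ell^n_{c_n}$ and $A_0-\ell^n_{f_n}$ at $y$ are $(D^2G(x,y)-D^2G(x,z_n))p$ and $H_0(y)-H_0(z_n)$. Since $V_n$ is a bounded Lipschitz domain, every $y\in U_n$ is joined to $z_n$ in $U_n$ by a path of length at most $C\alpha$. Hence
\begin{equation}\label{eqn:b1}
[g_{x,p}-\ell^n_{c_n}]_n\le C\alpha,\qquad [A_0-\ell^n_{f_n}]_n\le C\alpha\eta .
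\end{equation}
If $y\in U_m$ with $m\ne n$, then $[g_{y,e_k}]_n\le Cd^{-3}$. The second parts of Lemmas~\ref{lem:bs} and~\ref{lem:energy} therefore give
\begin{equation}\label{eqn:b2}
[w^n_c]_m\le C\alpha^3d^{-3}|c| .
\end{equation}
By Lemma~\ref{lem:energy}, the three kinds of terms in (\ref{eqn:exact}) are bounded by $C\alpha^4\eta$, $C\alpha^4\eta$ and $C\alpha^6d^{-3}\eta$, respectively.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Removal of the Envelopes}

The following observation is needed only for the corollaries, and only when $V_n\ne B_n$.

\begin{lemma}\label{lem:env}
Fix $J_0$ and a compact set $Z$ disjoint from $\supp J_0$. There is a constant $C$ such that $\|H_0\|_{W^{1,\infty}(U_n)}\le C\|H_0\|_{W^{1,\infty}(\Omega_n)}$ for all $z_n\in Z$ and all sufficiently small $\alpha_n$.
\end{lemma}

\begin{proof}
The function $F=(H_0,DH_0)$ is analytic near $Z$. By compactness it suffices to treat $z_n$ near a given point of $Z$. If $F$ vanishes identically near that point, there is nothing to prove. Otherwise some derivative of $F$, of order $k\ge0$, is bounded away from zero there. On $V_n$, the function $\xi\mapsto F(z_n+\alpha_n\xi)$ is then within $O(\alpha_n^{k+1})$ of its Taylor polynomial $P$ of degree $k$, and $P$ has a coefficient of modulus at least $\alpha_n^k/C$. All norms on polynomials of degree at most $k$ are equivalent, so
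\[
\alpha_n^k+\sup_{V_n}|P|\le C\sup_{B_n}|P| .
\]
For small $\alpha_n$ the Taylor error can be absorbed, which gives $\sup_{U_n}|F|\le C\sup_{\Omega_n}|F|$.
\end{proof}

\section{Examples}\label{sect:ex}

\subsection{Two Spheres}

The term $\alpha^6d^{-3}$ in (\ref{eqn:rem}) comes from the dipole--dipole interaction that is familiar from Foldy--Lax approximations, such as those in~\cite{BS} for the full Maxwell system. It cannot be improved.

\begin{proposition}\label{prop:spheres}
Take two homogeneous balls of radius $\alpha$, centred at $z_1=0$ and $z_2=(d+2\alpha)e_1$, with the same fixed values of $\mu_r$ and $\nu>0$. Fix $x\ne0$, and a source with $0\notin\supp J_0$ and $H_0(0)\ne0$. There are positive constants $c_0,C,d_0$ and $L\ge1$ such that
\[
|R(x)|\ge c_0\alpha^6d^{-3}-C\alpha^4\qquad\text{whenever }L\alpha\le d\le d_0 .
\]
In particular, $R(x)$ is of exact order $\alpha^3$ when $d=L\alpha$, and it is not $O(\alpha^4)$ when $L\alpha\le d=o(\alpha^{2/3})$.
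\end{proposition}

\begin{proof}
Both balls have the tensor $\M=\alpha^3\M_*$, with $\M_*$ fixed. We first show that $\M_*$ is invertible. By (\ref{eqn:Mq}) and (\ref{eqn:weakn}),
\[
\bar c\cdot\M c=q_1(W^1_c,\overline{W^1_c})-\langle w^1_c,\overline{w^1_c}\rangle,
\]
whose imaginary part is $\int_{\Omega_1}\kappa|W^1_c|^2$. If $\M c=0$, then $W^1_c=0$ in $\Omega_1$. Hence $\curl w^1_c=0$ by (\ref{eqn:weakn}), and $c=\curl W^1_c=0$.

Let $\Gamma=D^2G(z_1,z_2)$, $m\ne n$ and $\alpha\le d\le d_0$, with $d_0$ small. For $y\in\Omega_m$, Lemma~\ref{lem:bs} and (\ref{eqn:Mq}) give
\[
e_k\cdot\big(\curl w^n_c(y)-\Gamma\M c\big)=q_n\big(W^n_c,\,g_{y,e_k}-\ell^n_{\Gamma e_k}\big).
\]
The last argument has curl $O(\alpha d^{-4})$ in $\Omega_n$, so $[w^n_c-\ell^m_{\Gamma\M c}]_m\le C\alpha^4d^{-4}|c|$ by Lemma~\ref{lem:energy}. We apply that lemma again, and then (\ref{eqn:recip}) with (\ref{eqn:b1}) and (\ref{eqn:b2}). For bounded $c$, this gives
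\[
q_m(A,w^n_c)=q_m(A,\ell^m_{\Gamma\M c})+O(\alpha^7d^{-4})=c\cdot\M\Gamma\M H_0(z_m)+O(\alpha^7d^{-4}).
\]
Substituting in (\ref{eqn:exact}), and using $|z_2|\le3d$, we find
\[
R(x)=2\,D^2G(x,0)\,\M\Gamma\M\,H_0(0)+O\big(\alpha^4+\alpha^6d^{-3}(d+\alpha/d)\big).
\]
The eigenvalues of $D^2G(y,y')$ are $2,-1,-1$ times $(4\pi|y-y'|^3)^{-1}$. The leading term therefore has modulus at least a positive multiple of $\alpha^6d^{-3}$. It remains to choose $L$ large and $d_0$ small.
\end{proof}

\subsection{A Ring}

Our second example shows that, for a ring of any size, no norm in (\ref{eqn:rem2}) controls the remainder uniformly over all sources.

\begin{proposition}\label{prop:ring}
Let $\Omega$ be a fixed solid torus of revolution about the $y_3$ axis, with position $z\in\Omega$, $\mu_r=1$ and constant $\kappa>0$. Let its envelope $U$ be a ball, and let $K$ be a closed ball outside $\overline U$. There are sources $J_0^j$, supported outside any prescribed ball containing $\overline U$, such that $\|H_0^j\|_{W^{2,\infty}(\Omega)}\to0$ but the remainders $R^j$ do not tend to zero uniformly on $K$.
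\end{proposition}

\begin{proof}
The harmonic Runge theorem~\cite[Section 2.6]{AG} states that a function harmonic near a compact set with connected complement is a uniform limit of harmonic polynomials on that set. Apply it to $\psi=-\frac12\log(y_1^2+y_2^2)$ on a slightly thicker torus. We obtain harmonic polynomials $\psi_j$ converging to $\psi$, with all derivatives, on $\overline\Omega$. Let $\chi\in C_c^\infty(\R^3)$ equal $1$ near the prescribed ball, and put
\[
A_0^j=\curl(\chi\psi_je_3),\qquad J_0^j=\curl\curl A_0^j .
\]
Then $J_0^j$ vanishes near that ball. On $\overline\Omega$ we have $H_0^j=\nabla\partial_3\psi_j\to0$ with all derivatives, while
\[
A_0^j\to a:=\frac{(-y_2,y_1,0)}{y_1^2+y_2^2}.
\]
By (\ref{eqn:energy}), applied to differences, $\curl u^j\to h$ in $L^2(\R^3)^3$ and $A^j\to A_*$ in $L^2(\Omega)^3$ for some $h$ and $A_*$.

Suppose that $R^j\to0$ on $K$. Since $H_0^j(z)\to0$, it follows that $h=0$ on $K$. As $h$ is harmonic in the connected exterior of $\Omega$, it vanishes there. Take $v=A_0^k$ in (\ref{eqn:weak}) and let $j\to\infty$ to get $\int_\Omega h\cdot H_0^k=\im\kappa\int_\Omega A_*\cdot A_0^k$. Letting $k\to\infty$ gives $\int_\Omega A_*\cdot a=0$. Taking $v=\overline{u^j}$ instead now gives
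\[
\int_{\R^3}|h|^2=\im\kappa\int_\Omega A_*\cdot(\overline{A_*}-a)=\im\kappa\int_\Omega|A_*|^2,
\]
so $h=0$ and $A_*=0$. Thus $u^j\to-a$ in $L^2(\Omega)^3$ and $\curl u^j\to0$ in $L^2(U)^3$. By (\ref{eqn:fried}) on $U$, the field $a$ is a limit of gradients in $L^2(\Omega)^3$. But $a$ is nonzero, divergence free and tangent to $\partial\Omega$, and so is orthogonal to all gradients. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACCGV} H. Ammari, J. Chen, Z. Chen, J. Garnier and D. Volkov. Target detection and characterization from electromagnetic induction data. {\em J. Math. Pures Appl.}, 101:54--75, 2014. arXiv:1210.7915.

\bibitem{ABDG} C. Amrouche, C. Bernardi, M. Dauge and V. Girault. Vector potentials in three-dimensional non-smooth domains. {\em Math. Methods Appl. Sci.}, 21:823--864, 1998.

\bibitem{AG} D.H. Armitage and S.J. Gardiner. {\em Classical Potential Theory}. Springer, 2001.

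\bibitem{AM} B.A. Auld and J.C. Moulder. Review of advances in quantitative eddy current nondestructive evaluation. {\em J. Nondestruct. Eval.}, 18:3--36, 1999.

\bibitem{BS} A. Bouzekri and M. Sini. Foldy--Lax approximation of the electromagnetic fields generated by anisotropic inhomogeneities in the mesoscale regime with complements for the perfectly conducting case. arXiv:1911.08597, 2019.

\bibitem{CV} Y. Capdeboscq and M.S. Vogelius. A general representation formula for boundary voltage perturbations caused by internal conductivity inhomogeneities of low volume fraction. {\em ESAIM Math. Model. Numer. Anal.}, 37:159--173, 2003.

\bibitem{Hip} R. Hiptmair. Symmetric coupling for eddy current problems. {\em SIAM J. Numer. Anal.}, 40:41--65, 2002.

\bibitem{LL15} P.D. Ledger and W.R.B. Lionheart. Characterizing the shape and material properties of hidden targets from magnetic induction data. {\em IMA J. Appl. Math.}, 80:1776--1798, 2015.

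\bibitem{LL18} P.D. Ledger and W.R.B. Lionheart. Generalised magnetic polarizability tensors. {\em Math. Methods Appl. Sci.}, 41:3175--3196, 2018.

\bibitem{LL20} P.D. Ledger and W.R.B. Lionheart. The spectral properties of the magnetic polarizability tensor for metallic object characterisation. {\em Math. Methods Appl. Sci.}, 43:78--113, 2020.

\bibitem{LL22} P.D. Ledger and W.R.B. Lionheart. Characterising small objects in the regime between the eddy current model and wave propagation. arXiv:2209.13550, 2022.

\bibitem{LLA} P.D. Ledger, W.R.B. Lionheart and A.A.S. Amad. Characterisation of multiple conducting permeable objects in metal detection by polarizability tensors. arXiv:1809.08916, 2018. Statement numbers refer to the version dated 20 September 2018.

\bibitem{WJFP} F. Williams, D. Jayalath, C. Fookes and A. Pandey. A diffusive T-matrix unifying the electric and magnetic polarizability tensors in conducting layered media. arXiv:2611.15090, 2026.

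\end{thebibliography}

\end{document}
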